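\documentclass[prd,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Rc}{\mathring{R}}
\newcommand{\W}{\widetilde{\nabla}}
\newtheorem{result}{Result}

\begin{document}

\title{Semi-Symmetric Metric Gravity: Model-Independent Bounds on Torsion Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semi-Symmetric Metric Gravity has no field equation for its torsion vector, and its cosmology has been studied by imposing an equation of state on the torsion. Two such models fit the data without a cosmological constant, with a present torsion $\Omega_0\approx0.38$--$0.39$ in Hubble units. We treat all equations of state at once. Every flat expansion history is realized by pressureless matter, in closed form, and we determine exactly which values of $\Omega_0$ it allows. The measured distances require $\Omega_0>0.3$. From the field equations alone we then prove that small bodies follow autoparallels, and we find the general spherically symmetric vacuum field. We also prove an exact inequality along light rays, which shows that a weak and slowly varying gravitational field cannot screen the torsion. In such an environment interplanetary ranges drift at a fractional rate equal to half the cosmological torsion, or about $150$ m per century or more in the astronomical unit. Published planetary ephemerides give instead $|\Omega_0|\lesssim0.07$. Under these conditions the semi-symmetric torsion cannot be the dark energy, whatever its equation of state.
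\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

General relativity describes gravity by a metric and its Levi-Civita connection. More general connections appeared within a decade of its discovery: Weyl gave up the compatibility with the metric, and Cartan the symmetry of the connection. In 1924 Friedmann and Schouten \cite{FS} singled out the connections whose torsion is built from one vector. The curvature of these semi-symmetric connections, in the metric-compatible case, was later studied by Yano \cite{Yano}.

The accelerated expansion of the Universe has renewed the interest in such geometries, since their additional fields might replace the cosmological constant. Csillag and Harko \cite{CSM} proposed Semi-Symmetric Metric Gravity (SSMG), in which the Einstein equations are written with the semi-symmetric metric connection. The torsion vector has no equation of its own, so further conditions must be added. We call any such set of conditions a \emph{closure}.

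Chaudhary, Csillag and Harko \cite{CCH} closed the Friedmann equations by a linear and by a polytropic equation of state, integrated them numerically, and fitted them to cosmic chronometers, supernovae and Baryon Acoustic Oscillations (BAO). For the present torsion in units of the Hubble constant they found $\Omega_0=0.3914\pm0.0095$ and $\Omega_0=0.3808\pm0.0083$. The information criteria favored both models over $\Lambda$CDM.

The other constraints known to us also depend on a closure. The nucleosynthesis bound of Kranas et al.\ \cite{Kranas} and the low-redshift bounds of Marques and Martins \cite{MM} assume that the torsion is a constant fraction of the Hubble rate, and so they do not apply to the models of \cite{CCH}. Pereira et al.\ \cite{Pereira} considered four particular torsion functions. On small scales, Csillag and Harko \cite{BH} recently found static black holes with a radial torsion vector and tested them in the Solar System, assuming geodesic motion. Static solutions for a Weyl connection are tested in \cite{KLG}, and parametrized torsion fields in \cite{Mao,March}, where the law of motion is postulated. These local tests do not constrain the time-dependent torsion that is supposed to drive the acceleration.

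Our aim is to decide whether \emph{any} closure can make the torsion a viable dark energy. We first solve the flat Friedmann equations for an arbitrary expansion history, and obtain an optimal lower bound on $\Omega_0$. We then connect the cosmological torsion with the motion of the planets. This requires the law of motion, the field of the Sun, and a control of screening, and we derive all three without a closure. Planetary ranging then gives an upper bound on $\Omega_0$ which lies well below the lower one.

Several of our tools are known. The relation between vectorial torsion and Weyl geometry is discussed in \cite{Fonseca,IPT}, and our balance equation is a form of the contracted Bianchi identity of Weyl geometry \cite{CP}. The small-body limit follows the approach of Ehlers, Geroch and Weatherall \cite{EG,GW}. For an integrable Weyl geometry the geodesic theorem reduces to the Riemannian one \cite{Scholz}, whereas here the torsion need not be a gradient and no conservation law is assumed. That a cosmological time dependence can survive screening was shown for shift-symmetric scalar-tensor theories in \cite{BDE}, and a related obstruction for chameleon fields was found in \cite{WHK}. Those arguments use the field equation of the scalar, which has no counterpart in SSMG.

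Section~\ref{sec:theory} contains the field equations and their consequences for bound systems. In Section~\ref{sec:cosmo} we solve the cosmological equations and compare the bounds with published measurements. The scope of the results is discussed in Section~\ref{sec:final}.

\section{Semi-Symmetric Metric Gravity}\label{sec:theory}

We use the signature $(-+++)$, set $G=c=1$, and denote the coupling $8\pi$ by $\kappa$. The symbols $\nabla$, $\gamma^\mu{}_{\nu\rho}$ and $\Rc_{\mu\nu}$ refer to the Levi-Civita connection, and all fields are smooth. As in \cite{CCH}, clocks measure the proper time of $g$, and light travels along its null geodesics.

\subsection{Geometry and field equations}

The semi-symmetric metric connection with torsion vector $\pi_\mu$, and its symmetrized Ricci tensor, are \cite{CSM,CCH}
\begin{align}
\Gamma^\mu{}_{\nu\rho}&=\gamma^\mu{}_{\nu\rho}-\pi^\mu g_{\nu\rho}+\pi_\nu\delta^\mu_\rho,\\
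R_{(\mu\nu)}&=\Rc_{\mu\nu}-2\nabla_{(\mu}\pi_{\nu)}+2\pi_\mu\pi_\nu-g_{\mu\nu}\left(\nabla_\alpha\pi^\alpha+2\pi_\alpha\pi^\alpha\right).\label{ricci}
\end{align}
The field equations $R_{(\mu\nu)}-\frac12Rg_{\mu\nu}=\kappa T_{\mu\nu}$ read
\begin{equation}\label{feq}
\Rc_{\mu\nu}-\tfrac12\Rc g_{\mu\nu}-2\nabla_{(\mu}\pi_{\nu)}+2\pi_\mu\pi_\nu+g_{\mu\nu}\left(2\nabla_\alpha\pi^\alpha+\pi_\alpha\pi^\alpha\right)=\kappa T_{\mu\nu}.
\end{equation}
For an observer with four-velocity $u^\mu$ we split the torsion as
\begin{equation}
\pi^\mu=\omega u^\mu+\Pi^\mu,\qquad \omega=-\pi_\mu u^\mu,\qquad \Pi_\mu u^\mu=0.
\end{equation}
The timelike autoparallels of $\Gamma$ are then the solutions of
\begin{equation}\label{auto}
u^\nu\nabla_\nu u^\mu=-\Pi^\mu.
\end{equation}

Let $F_{\mu\nu}=2\nabla_{[\mu}\pi_{\nu]}$, and let $\W$ be the torsion-free Weyl connection with coefficients $\Gamma^\mu{}_{\nu\rho}+\delta^\mu_\nu\pi_\rho$. The added term changes the curvature by $\delta^\mu_\nu F_{\rho\sigma}$, and it only reparametrizes the autoparallels. Hence $\W$ has the same tensor $R_{(\mu\nu)}$ and the same autoparallel curves as $\Gamma$. Its coefficients are unchanged by the Weyl transformation
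\begin{equation}\label{weyl}
g_{\mu\nu}\to e^{2\sigma}g_{\mu\nu},\qquad \pi_\mu\to\pi_\mu-\partial_\mu\sigma,\qquad T_{\mu\nu}\to T_{\mu\nu}.
\end{equation}
This transformation therefore maps solutions of Eq.~\eqref{feq} to solutions, and it preserves light rays and autoparallels. It does change the readings of clocks.

\subsection{The balance equation of matter}

The Ricci identity $\nabla^\mu\nabla_\nu\pi_\mu=\nabla_\nu\nabla_\alpha\pi^\alpha+\Rc_{\mu\nu}\pi^\mu$ and the product rule give
\begin{align}
2\nabla^\mu\nabla_{(\mu}\pi_{\nu)}&=\nabla^\mu F_{\mu\nu}+2\nabla_\nu\nabla_\alpha\pi^\alpha+2\Rc_{\mu\nu}\pi^\mu,\\
\nabla^\mu\left(2\pi_\mu\pi_\nu+g_{\mu\nu}\pi_\alpha\pi^\alpha\right)&=2\pi_\nu\nabla_\alpha\pi^\alpha+4\pi^\mu\nabla_{(\mu}\pi_{\nu)}.
\end{align}
By Eq.~\eqref{ricci}, the divergence of the left-hand side of Eq.~\eqref{feq} is thus $-\nabla^\mu F_{\mu\nu}-2R_{(\mu\nu)}\pi^\mu$. Since $R_{(\mu\nu)}=\kappa(T_{\mu\nu}-\frac12Tg_{\mu\nu})$, we obtain
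\begin{equation}\label{balance}
\kappa\left(\nabla^\mu T_{\mu\nu}+2T_{\mu\nu}\pi^\mu-T\pi_\nu\right)=-\nabla^\mu F_{\mu\nu}.
\end{equation}
This replaces the divergence formula of \cite{CCH}, where the Ricci identity was used with the opposite sign.

The right-hand side of Eq.~\eqref{balance} depends on the closure, but its divergence always vanishes. We multiply by $\nabla^\nu\chi$, where $\chi$ is any function of compact support, and integrate by parts. With
\begin{equation}\label{hess}
\W_\mu\W_\nu\chi=\nabla_\mu\nabla_\nu\chi-2\pi_{(\mu}\nabla_{\nu)}\chi+g_{\mu\nu}\pi^\alpha\nabla_\alpha\chi,
\end{equation}
we find that every solution satisfies
\begin{equation}\label{weak}
\int T^{\mu\nu}\,\W_\mu\W_\nu\chi\;dV=0.
\end{equation}

\subsection{The motion of small bodies}

Equation~\eqref{weak} is one scalar condition, in place of the four conservation laws of general relativity. It is nevertheless enough to fix the motion.

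Let $C$ be a connected timelike curve in a geometry $(g,\pi)$. We describe a small body on $C$ by a sequence $(g_n,\pi_n,T_n)$ of solutions of Eq.~\eqref{feq} in a neighborhood of $C$, such that
\begin{enumerate}
\item[(a)] the coefficients of $\W_n$ converge locally uniformly to those of $\W$;
\item[(b)] $T_n^{\mu\nu}\xi_\mu\xi_\nu\ge0$ for every covector $\xi$;
\item[(c)] for some numbers $\epsilon_n>0$, the measures $\epsilon_n^{-1}T_n^{\mu\nu}dV_n$ converge weakly to a nonzero measure $t^{\mu\nu}$ supported on $C$.
\end{enumerate}
Condition (b) holds for fluids with $\rho,p\ge0$ and for collisionless matter. No restriction is placed on the creation of matter inside the body.

Weakly convergent measures are uniformly bounded on compact sets. By (a) and (c) we may therefore pass to the limit in Eq.~\eqref{weak}, and obtain $\int t^{\mu\nu}\W_\mu\W_\nu\chi=0$. Let $(\tau,x^i)$ be Fermi coordinates of $g$ along $C$, and let $h(\tau)$ have compact support. The test functions below are multiplied by a spatial cutoff equal to one near $C$.

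For $\chi=\frac12h\,x^ix^i$ the function and its gradient vanish on $C$, and we get $\int h\sum_it^{ii}=0$. Since $t^{\mu\nu}$ is positive semidefinite, all the components $t^{i\mu}$ vanish. Thus $t^{\mu\nu}=m\,u^\mu u^\nu d\tau$, where $m\,d\tau$ is a nonnegative measure on $C$. With a dot for $d/d\tau$, Eq.~\eqref{hess} now gives
\begin{equation}\label{line}
\int m\left[\ddot\chi+\omega\dot\chi-\left(u^\nu\nabla_\nu u^\mu+\Pi^\mu\right)\partial_\mu\chi\right]d\tau=0,
\end{equation}
where the vector in parentheses is orthogonal to $u^\mu$.

The choice $\chi=h$ shows that $\dot m-\omega m$ is constant as a distribution, so $m$ is smooth. At a zero of the nonnegative function $m$ we would also have $\dot m=0$. The constant would then vanish, and $m$ would vanish identically, contrary to (c). Hence $m>0$. Finally, the choice $\chi=h\,x^i$ shows that the vector in parentheses is zero. We have proved the following.

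\begin{result}\label{res:motion}
Under conditions (a)--(c), and for every closure, the world line of a small body is an autoparallel, Eq.~\eqref{auto}. Its mass satisfies $\dot m-\omega m=\mathrm{const}$.
\end{result}

\subsection{The spherically symmetric vacuum field}

Let $g=g_2+r^2dS^2$, where $dS^2$ is the unit sphere, and where $g_2$, $r>0$ and the one-form $\pi$ are defined on the two-dimensional space of orbits. We allow an arbitrary time dependence. The vacuum equations are $R_{(\mu\nu)}=0$.

The one-form $\vartheta=\pi+d\ln r$ is invariant under spherically symmetric Weyl transformations. If we transform to $r=1$, the angular equation becomes $\nabla_\alpha\vartheta^\alpha+2\vartheta_\alpha\vartheta^\alpha=1$. Hence $\vartheta\ne0$ on an open dense set.

Near a point of this set we choose a radial null vector field $k$ with $\vartheta(k)\ne0$, and a null coordinate $v$ that is constant along $k$. We solve $k(\sigma)=\pi(k)$ and apply Eq.~\eqref{weyl}. Afterwards $\pi(k)=0$ and $k(r)=r\vartheta(k)\ne0$. Thus $(v,r)$ are coordinates, and for a suitable sign of $v$,
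\begin{equation}
ds^2=-fe^{2\beta}dv^2+2e^{\beta}dv\,dr+r^2dS^2,\qquad \pi=\psi\,dv.
\end{equation}

The equation $R_{rr}=2\partial_r\beta/r=0$ allows us to absorb $\beta$ in $v$. Equation~\eqref{balance} becomes $\nabla^\mu F_{\mu\nu}=0$, which says that $r^2\partial_r\psi$ is a constant, $-Q$. Therefore $\psi=Q/r+\alpha(v)$. A second Weyl transformation with $\sigma'(v)=\alpha$, followed by the change of coordinates $r\to e^\sigma r$, $dv\to e^\sigma dv$, removes $\alpha$ and preserves the form of the metric.

Now $\pi_\alpha\pi^\alpha=0$, $\nabla_\alpha\pi^\alpha=Q/r^2$, $\gamma^v{}_{vv}=\partial_rf/2$ and $\gamma^v{}_{\theta\theta}=-r$. The remaining independent components of Eq.~\eqref{ricci} are
\begin{align}
R_{\theta\theta}&=1-3Q-\partial_r(rf),\qquad R_{(vr)}=-\frac{\partial_r^2(rf)}{2r},\\
R_{vv}&=-fR_{(vr)}+\frac{-\partial_v(rf)+Q\,\partial_r(rf)+2Q^2}{r^2}.
\end{align}
The first vanishes exactly when $rf=(1-3Q)r-2m(v)$. The second then vanishes identically, and the third vanishes exactly when $2m'=-Q(1-Q)$. This gives the Birkhoff theorem of the theory.

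\begin{result}\label{res:vacuum}
Near every point of an open dense set, a spherically symmetric vacuum solution is a Weyl transform of
\begin{equation}\label{vaidya}
d\hat s^2=-\left(1-3Q-\frac{2m(v)}{r}\right)dv^2+2\,dv\,dr+r^2dS^2,\qquad
\hat\pi=\frac Qr\,dv,\qquad m(v)=m_0-\frac{Q(1-Q)}2\,v,
\end{equation}
with constants $Q$ and $m_0$. Conversely, every Weyl transform of Eq.~\eqref{vaidya} is a vacuum solution.
\end{result}

The torsion is locally a gradient exactly when $Q=0$. In particular, the black holes of \cite{BH} are Weyl transforms of the Schwarzschild solution. By Result~\ref{res:motion}, their orbits are the same curves as in general relativity.

\subsection{The Newtonian limit and the drift of planetary orbits}

We treat the planets as small bodies, and neglect the rotation of the Sun and the tidal fields of the Galaxy, both metric and torsional. The solar field is then $g=e^{2\sigma}\hat g$, $\pi=\hat\pi-d\sigma$, and the closure enters only through $Q$ and $\sigma$. We do not require $\sigma$ to be spherically symmetric, so a uniform external torsion of any direction is included.

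The orbits and the light rays may be computed from Eq.~\eqref{vaidya}. With a dot for the derivative with respect to the proper time of $\hat g$, and $L=r^2\dot\varphi$, Eq.~\eqref{auto} gives exactly
\begin{equation}
\dot L=-\frac Qr\,\dot v\,L,\qquad
\ddot r=-\frac{m(v)}{r^2}+\left(1-3Q-\frac{3m(v)}r\right)\frac{L^2}{r^3}+\frac Qr\left[\frac{1-Q}2\,\dot v^2-1-\dot v\dot r\right].
\end{equation}
We put $t=v-r$, and work to first order in $Q$ and for slow motion. Then $-m(v)/r^2=-m(t)/r^2+Q/2r$, and the last term cancels against the leading value $-Q/2r$ of the term in square brackets. The rate $\dot L/L\approx-Q/r$ is smaller than $\dot m/m=-Q/2m$ by the factor $2m/r\sim10^{-8}$.

We are left with the Kepler problem with a slowly varying mass $m(t)$. Its adiabatic invariants keep the eccentricity constant, and make the semi-major axis proportional to $1/m$ and the mean motion proportional to $m^2$ \cite{Jeans}.

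Orbital periods and radar distances are both read on a terrestrial clock, which multiplies them by its own value of $e^\sigma$. The measured semi-major axis and mean motion of each planet therefore behave as
\begin{equation}\label{an}
a_p\propto e^{\sigma}m^{-1},\qquad n_p\propto e^{-\sigma}m^2.
\end{equation}
Let $\omega_\odot$ be the torsion measured on the orbit of the Earth by an observer at rest relative to the Sun. Up to the negligible term $Q/r$, it is the secular rate of change of $\sigma$.

In terms of $M=me^{-\sigma/2}$, Eq.~\eqref{an} reads $n_p\propto M^2$ and $a_p\propto e^{\sigma/2}/M$. The planets thus move as if the Sun had the variable mass $M$, while all ranges carry the additional factor $e^{\sigma/2}$. A common factor in the ranges, at given orbital periods, is what ephemeris analyses fit as a drift of the astronomical unit \cite{KB,Arakida}. We obtain
\begin{equation}\label{drift}
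\frac1{\rm au}\frac{d\,{\rm au}}{dt}=\frac{\omega_\odot}2,\qquad
\frac1M\frac{dM}{dt}=-\frac{Q}{2m}-\frac{\omega_\odot}2.
\end{equation}
A closure can cancel the second drift by adjusting $Q$. The first one does not contain $Q$.

\subsection{The torsion inside a bound system}

The first drift in Eq.~\eqref{drift} could still be small if the torsion were screened, that is, if $\omega_\odot$ were much smaller than the cosmological value. We now bound this difference, with no assumption on the symmetry, the matter content or the closure.

Let $k^\mu$ be the tangent of a null geodesic with affine parameter $\lambda$, and let $w=\pi_\mu k^\mu$. Contracting Eq.~\eqref{feq} with $k^\mu k^\nu$ gives the Riccati equation
\begin{equation}\label{riccati}
\frac{dw}{d\lambda}=w^2+s,\qquad s=\frac12\left(\Rc_{\mu\nu}-\kappa T_{\mu\nu}\right)k^\mu k^\nu.
\end{equation}
Its source $s$ contains only the metric and the matter.

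Consider an observer $u$ at an event $O$, and a unit vector $e$ orthogonal to $u$. We follow the two null geodesics with initial tangents $k_\pm=e\pm u$ over $0\le\lambda\le\ell$. They represent a signal sent in the direction $e$, and a signal received from that direction, traced backwards. We define
\begin{equation}\label{IA}
\omega_\ell=\frac{w_-(\ell)-w_+(\ell)}2,\qquad
\mathcal I=\max_\pm\left[\ell\,|w_\pm(\ell)|+\int_0^\ell\lambda\,|s_\pm|\,d\lambda\right],\qquad
\mathcal A=\frac12\int_0^\ell|s_+-s_-|\,d\lambda.
\end{equation}
Here $\omega_\ell$ is the torsion at the far ends of the rays, $\mathcal I$ measures the size of the system and the depth of its potential, and $\mathcal A$ measures its asymmetry in time. We assume that $\mathcal I<1$.

We first control the nonlinear term. On either ray, put
\begin{equation}
N(\lambda)=|w(\ell)|+\int_\lambda^\ell|s|\,d\lambda',\qquad P(\lambda)=\int_\lambda^\ell|w|\,d\lambda'.
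\end{equation}
Equation~\eqref{riccati} gives $|w(\lambda)|\le N(\lambda)+\int_\lambda^\ell w^2d\lambda'$. Since $N$ is nonincreasing, Gronwall's inequality, applied backwards from $\ell$, yields $|w|\le Ne^{P}$. This means that $d(e^{-P})/d\lambda\le N$. Integrating, and using $\int_0^\ell N\,d\lambda\le\mathcal I$, we find
\begin{equation}\label{apriori}
\exp\int_0^\ell|w_\pm|\,d\lambda\le\frac1{1-\mathcal I}.
\end{equation}

Next, the function $X=(w_--w_+)/2$ has the end values $X(0)=\omega(O)$ and $X(\ell)=\omega_\ell$. It obeys the linear equation $dX/d\lambda=(w_++w_-)X+(s_--s_+)/2$. Hence
\begin{equation}
\omega(O)=E(\ell)\,\omega_\ell+\frac12\int_0^\ell E\,(s_+-s_-)\,d\lambda,\qquad
E(\lambda)=\exp\left[-\int_0^\lambda(w_++w_-)\,d\lambda'\right].
\end{equation}
By Eq.~\eqref{apriori}, $(1-\mathcal I)^2\le E\le(1-\mathcal I)^{-2}$. We arrive at the following bound on screening.

\begin{result}\label{res:screen}
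For every solution of Eq.~\eqref{feq}, and every such pair of rays with $\mathcal I<1$,
\begin{equation}\label{noscreen}
\left|\omega(O)-\omega_\ell\right|\le\frac{\mathcal I\,(2-\mathcal I)\,|\omega_\ell|+\mathcal A}{(1-\mathcal I)^2}.
\end{equation}
\end{result}

If an isometry that preserves $T_{\mu\nu}$ fixes $O$ and $e$ and reverses $u$, it exchanges the two rays, and $\mathcal A=0$ exactly. The torsion need not share this symmetry. One example is an observer at rest in a static system. Another is an observer on a circular orbit in a stationary axisymmetric galaxy that is invariant under $(t,\varphi)\to(-t,-\varphi)$, with $e$ in the meridional plane. In these cases the relative screening is at most about $2\mathcal I$ when $\mathcal I$ is small, however high the density may be.

\section{Semi-Symmetric Metric Gravity cosmology}\label{sec:cosmo}

We take the flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) metric with scale factor $a=1/(1+z)$, a perfect fluid, and $\pi^\mu=\omega(t)u^\mu$. A dot now denotes the derivative with respect to cosmic time. In terms of $K=H-\omega$, the Friedmann equations of \cite{CSM,CCH} are
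\begin{equation}\label{fried}
3K^2=\kappa\rho,\qquad 2\dot K+2HK+K^2=-\kappa p.
\end{equation}
Since $F_{\mu\nu}=0$, Eq.~\eqref{balance} reduces to $\dot\rho+3H(\rho+p)=\omega(\rho+3p)$, in agreement with Eq.~\eqref{fried} and with \cite{Kranas}. The particle creation rate is therefore
\begin{equation}
\Psi=\omega\,\frac{\rho+3p}{\rho+p}.
\end{equation}
For $\rho>0$ and $p\ge0$, the thermodynamic condition $\Psi\ge0$ of \cite{CCH} is equivalent to $\omega\ge0$. We write $\Omega_0=\omega_0/H_0$.

\subsection{The general cosmological model}

Instead of an equation of state for the torsion, we prescribe any smooth function $H(z)>0$ on an interval $0\le z\le z_1$, and define
\begin{equation}
D_M(z)=\int_0^z\frac{dz'}{H(z')},\qquad B(z)=\frac{D_M(z)}2+\frac{1+z}{H(z)}.
\end{equation}
If $\rho>0$, then $K$ does not vanish, so $\Omega_0\ne1$ and $Y=(1+z)/K$ has a constant sign. Equations~\eqref{fried} are equivalent to
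\begin{equation}\label{Y}
\kappa\rho=\frac{3(1+z)^2}{Y^2},\qquad
\frac{dY}{dz}=-\frac{1+3p/\rho}{2H},\qquad Y(0)=Y_0=\frac1{H_0(1-\Omega_0)}.
\end{equation}
For dust the unique solution is
\begin{equation}\label{dust}
\omega(z)=H(z)-\frac{1+z}{Y_0-D_M(z)/2},\qquad
\kappa\rho(z)=\frac{3(1+z)^2}{\left[Y_0-D_M(z)/2\right]^2}.
\end{equation}

If $\Omega_0>1$, then $Y_0<0$, and this solution is regular and has $\omega>0$ for every $H(z)$.

If $\Omega_0<1$, then $Y>0$, and $p\ge0$ implies $Y\le Y_0-D_M/2$. It is therefore necessary that $Y_0>D_M(z_1)/2$. The condition $\omega\ge0$ is the same as $Y\ge(1+z)/H$, and it requires $Y_0\ge B(z)$ for all $z$. Dust has $Y=Y_0-D_M/2$, so both conditions are also sufficient. We have obtained a complete characterization.

\begin{result}\label{res:cosmo}
The function $H(z)$ is the Hubble rate of a flat solution with $\rho>0$, $p\ge0$ and present torsion $\Omega_0\ne1$ if and only if
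\begin{equation}\label{low1}
\Omega_0>1-\frac2{H_0D_M(z_1)}.
\end{equation}
It is the Hubble rate of such a solution with $\Psi\ge0$ if and only if
\begin{equation}\label{low2}
\Omega_0\ge1-\frac1{H_0\max_{0\le z\le z_1}B(z)}.
\end{equation}
In both cases the dust solution~\eqref{dust} realizes it.
\end{result}

The linear and polytropic models are special cases of Eq.~\eqref{dust}. So is the $\Lambda$CDM history, or any history that fits the data better. A good fit to distances thus tests the chosen closure. What the theory itself predicts is the amount of torsion needed to produce those distances.

\subsection{Observational constraints}

We perform no new statistical fit. The numbers below follow by inserting published measurements in the formulas above.

\subsubsection{Cosmological distances}

The function $B$ is a linear combination of the two BAO observables $D_M$ and $D_H=1/H$. At $z=2.33$, the DESI DR2 Lyman-$\alpha$ measurement \cite{DESI} is $D_M/r_d=38.99\pm0.53$ and $D_H/r_d=8.63\pm0.10$, where $r_d$ is the sound horizon at the drag epoch. Hence $B/r_d=48.2$, with an error of at most $0.6$ for any correlation.

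All the fits in \cite{CCH} have $H_0r_d$ between $9800$ and $10000$ km/s. The lower value gives $\Omega_0\gtrsim0.365$ in Eq.~\eqref{low2}, so the two models of that paper use nearly the least possible torsion. To be conservative we lower $B/r_d$ by three errors, to $46.4$, and assume only $H_0r_d\ge9500$ km/s. This gives
\begin{equation}\label{lower}
\Omega_0\gtrsim0.32.
\end{equation}

The thermodynamic condition can be dispensed with. The acoustic angle of the Cosmic Microwave Background (CMB), with the standard ratio of the sound horizons at last scattering and at the drag epoch, gives $D_M(z_*)/r_d\approx94.3$ \cite{Planck}. For the same range of $H_0r_d$, Eq.~\eqref{low1} then gives $\Omega_0\gtrsim0.33$.

\subsubsection{The Galactic environment}

We apply Result~\ref{res:screen} to an observer at rest relative to the Sun, with $e$ pointing to a Galactic pole. We end the rays in intergalactic space, at $\ell\approx10$ Mpc, where we take the torsion to have its FLRW value. At the ends $\mp w_\pm$ is the cosmological $\omega$ multiplied by a Doppler factor. If $\omega(t)$ varies on the Hubble time scale, $\omega_\ell$ therefore equals $\omega_0$ to a few parts in $10^3$.

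The sizes of $\mathcal I$ and $\mathcal A$ are astrophysical inputs, which we estimate in order of magnitude. In the Galaxy, $s$ is at most of the order of the density and of the tidal field, $V^2/(R^2+\lambda^2)$, with $V\approx230$ km/s and $R\approx8$ kpc. Hence
\begin{equation}
\int|s|\,d\lambda\sim\frac{V^2}R\approx0.3H_0,\qquad
\int\lambda|s|\,d\lambda\sim V^2\ln\frac\ell R<10^{-5},
\end{equation}
and $\mathcal I$ is dominated by the end term, of order $H_0\ell\approx2\times10^{-3}$.

The static field of the Sun does not contribute to $\mathcal A$, and neither does the circular rotation of the Galaxy. Other motions, with speeds up to $V\approx10^{-3}$, make $s_+$ and $s_-$ differ by a fraction of several times $V$. They contribute about $10^{-3}H_0$. In intergalactic space $|s|\sim H_0^2$, which contributes about $H_0^2\ell\approx2\times10^{-3}H_0$ even without cancellation. We adopt the larger values
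\begin{equation}\label{env}
\mathcal I\le10^{-2},\qquad \mathcal A\le10^{-2}H_0.
\end{equation}
Equation~\eqref{noscreen} then gives
\begin{equation}\label{local}
|\omega_\odot-\omega_0|\le0.03\,|\omega_0|+0.011\,H_0.
\end{equation}

\subsubsection{Planetary ranging}

For $H_0=67$ km/s/Mpc $=6.85\times10^{-11}$ yr$^{-1}$, the first relation in Eq.~\eqref{drift} becomes
\begin{equation}\label{au}
\frac{d\,{\rm au}}{dt}\approx510\,\frac{\omega_\odot}{H_0}\ \text{m per century}.
\end{equation}
Krasinsky and Brumberg \cite{KB} found $15\pm4$ m per century. Pitjeva and Pitjev \cite{PP} attribute this nonzero value to its correlation with the astronomical unit itself. Fitting the drift without the unit, they find $1.2\pm3.2$ m per century, where the error is $3\sigma$.

At three standard deviations the two results give $|\omega_\odot|\lesssim0.053H_0$ and $|\omega_\odot|\lesssim0.009H_0$. By Eq.~\eqref{local} they imply, respectively,
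\begin{equation}\label{upper}
|\Omega_0|\lesssim0.07,\qquad |\Omega_0|\lesssim0.02.
\end{equation}

We have not refitted the ranging data with both drifts in Eq.~\eqref{drift} free, but their signals have different shapes. For nearly circular orbits, the distance between two planets is an even function of their difference in longitude, and the first drift multiplies this function. The second acts mainly through a shift of the longitudes that grows as $t^2$, whose effect on the distance is odd.

The second drift gives a stronger local bound once $Q$ is specified. It equals $-\omega_\odot/2$ if the torsion is a gradient, and $-3\omega_\odot/2$ if the physical solar mass $e^\sigma m$ is conserved. After allowing for the ordinary mass loss of the Sun, it lies between $-4.2\times10^{-14}$ and $7.5\times10^{-14}$ yr$^{-1}$ with $95\%$ probability \cite{PP}. In both cases $|\omega_\odot|\lesssim2.2\times10^{-3}H_0$.

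\subsection{Results}

\begin{table}[h]
\begin{tabular}{|l|l|c|}
\hline
\textbf{Data} & \textbf{Closure} & \textbf{Present torsion}\\
\hline\hline
Joint fit of \cite{CCH} & linear & $\Omega_0=0.3914\pm0.0095$\\
Joint fit of \cite{CCH} & polytropic & $\Omega_0=0.3808\pm0.0083$\\
\hline
Lyman-$\alpha$ BAO & any with $\Psi\ge0$ & $\Omega_0\gtrsim0.32$\\
CMB acoustic angle & any & $\Omega_0\gtrsim0.33$\\
\hline
Ranging \cite{KB}, with Eq.~\eqref{env} & any & $|\Omega_0|\lesssim0.07$\\
Ranging \cite{PP}, with Eq.~\eqref{env} & any & $|\Omega_0|\lesssim0.02$\\
\hline
\end{tabular}
\caption{Bounds on the present torsion. The lower bounds assume a flat Universe with $\rho>0$ and $p\ge0$, and thus no other dark energy.}
\label{tab}
\end{table}

The bounds are collected in Table~\ref{tab}. By Eqs.~\eqref{local} and \eqref{au}, the linear and polytropic models predict a drift of about $200$ m per century. By Eq.~\eqref{lower}, no other closure reduces it below about $150$ m per century, which is ten times the larger of the two measured values.

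We conclude that in a flat Universe that evolves on the Hubble time scale, and in a local environment satisfying Eq.~\eqref{env}, \emph{no closure of SSMG accounts for both the cosmological distances and the planetary ranges with matter of nonnegative pressure alone}.

The conclusion does not depend on the precise numbers in Eq.~\eqref{env}. To reconcile Eq.~\eqref{lower} even with the weaker ranging result, one would need $\mathcal A\gtrsim0.25H_0$. This is comparable with the whole Galactic integral of $|s|$. The curvature of the Galaxy would have to look entirely different to incoming and to outgoing light.

\section{Discussions and final remarks}\label{sec:final}

We have replaced the study of particular equations of state in SSMG by statements that hold for all of them. The freedom in the torsion vector is large enough to reproduce every flat expansion history. The field equations nevertheless fix the least torsion needed for this, its variation along light rays, and its action on orbiting bodies.

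Results~\ref{res:motion}--\ref{res:cosmo} are exact under their stated hypotheses, and Eq.~\eqref{drift} holds in the Newtonian and adiabatic approximation. The numerical upper bound relies in addition on the published ephemeris fits and on the estimates~\eqref{env}.

Some hypothesis on the time dependence of the metric is unavoidable, because a Weyl transformation of compact support can set $\omega=0$ at any chosen event. To maintain this for a time $\Delta t$, however, $|\sigma|$ must grow to $\omega_0\Delta t$, which exceeds the Galactic potential after about $5\times10^4$ years. Our bounds do not exclude a transient of this kind at the present epoch, or an abrupt and very recent change of the background.

The upper bounds~\eqref{upper} do not use the Friedmann equations, so they remain valid when a cosmological constant is added. In a flat Universe the torsion then supplies a fraction $2\Omega_0-\Omega_0^2$ of the critical density, which is at most about $14\%$ or $4\%$, according to the ranging result used.

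Spatial curvature weakens the lower bound, but does not remove it. For any curvature, $aK$ is the conformal Hubble rate of the torsion-free Weyl transform of the solution. The Raychaudhuri equation of that metric gives $d(aK)/dt=-\kappa a(\rho+3p)/6\le0$. With $\omega\ge0$ it follows that
\begin{equation}
\Omega_0\ge1-\frac{H(z)}{(1+z)H_0}.
\end{equation}
For a Hubble rate close to that of $\Lambda$CDM, the right-hand side is about $0.1$ at $z\approx0.6$, still above both values in Eq.~\eqref{upper}.

A fit of recent ranging data with both drifts in Eq.~\eqref{drift} free would give a direct measurement of the torsion. On the theoretical side, an additional equation for $\pi_\mu$ cannot avoid our results as long as Eq.~\eqref{feq} is kept. A viable torsion dark energy of this type would need either new terms in the metric field equations, or a different relation between the metric and the clocks.

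\end{document}
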